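\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\de}{\delta}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\Large\bf Reversible Measures of Interacting Fleming-Viot Processes with General Mutation, Selection, Recombination, and Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interacting Fleming-Viot diffusions are known to have no reversible measure when mutation is irreducible and selection is pairwise. We remove these hypotheses and describe all reversible measures. Mutation may be any Feller process, fitness any bounded measurable function of the whole configuration, and resampling that of any non-trivial $\Xi$-coalescent, and all of these may vary between colonies. Under a reversible measure, every colony that sends out migrants is fixed at a type that neither mutation nor recombination can change. If there is any migration, and the colonies share their mutation and recombination, a reversible measure exists exactly when such a type exists.
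\end{abstract}

\section{Introduction}

A Fleming-Viot process records the type frequencies of a large population subject to mutation, selection, recombination, and random resampling. When the population is divided into colonies that exchange migrants, one obtains the interacting Fleming-Viot process. Its stationary distributions were studied in \cite{shiga80} and \cite{su86} for two types, and in \cite{dgv95} and \cite{dg99} for more general type spaces. A stationary distribution is reversible if the past and the future of the population have the same law.

For one colony, parent independent mutation gives a reversible process (\cite{et90}, \cite{shiga90}). The converse was proved for irreducible mutation by Li, Shiga, and Yao \cite{lsy99}. Handa \cite{handa02} obtained it from quasi-invariance and included recombination; see also \cite{ss02}. Li, Liu, Xiong, and Zhou \cite{llxz13} allowed large reproduction events, described by a $\Xi$-coalescent. In the neutral model with irreducible mutation, they showed that such events rule out reversibility, except possibly for two types with symmetric mutation.

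For several colonies, the closest work is that of Feng, Schmuland, Vaillancourt, and Zhou \cite{fsvz}. They extended Handa's criterion to interacting diffusions with pairwise selection, and deduced that colonies which send out migrants are monomorphic under a reversible measure. They concluded that no reversible measure exists if mutation is irreducible. They also found the reversible measures when mutation and recombination are absent and every colony sends out migrants. The two-island diffusion was treated in \cite{kzh08}. Liu and Zhou \cite{lz20} proved irreversibility for two neutral colonies with a common $\Xi$-resampling, parent independent mutation, and migration in both directions.

This paper gives a necessary and sufficient condition for reversibility in a model that contains these interacting systems. There is no irreducibility assumption on mutation or migration, and no continuity assumption on selection or recombination. Fitness may depend on the frequencies in all colonies, and each colony has its own $\Xi$-resampling. Theorem \ref{frozen} shows that a colony which sends out migrants cannot move at all in a reversible equilibrium. Thus no bounded selective force can offset migration, although a logarithmically unbounded one can (Example 4). Theorem \ref{main} describes all reversible measures, Theorem \ref{exist} is the resulting existence criterion, and Theorem \ref{explicit} lists the reversible measures in closed form for the model of \cite{fsvz}. The proofs rest on Theorem \ref{one}, which extends the one-colony results of \cite{lsy99} and \cite{handa02} to reducible mutation and to arbitrary bounded frequency dependence.

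One point is left implicit. A colony that has large reproduction events and sends out no migrants might carry a two-type equilibrium. We show that the resampling determines both the frequency law and the drift of such an equilibrium, but we do not decide which $\Xi$ admit one. This one-colony question does not affect Theorems \ref{frozen}, \ref{exist}, and \ref{explicit}.

\section{Model}

The colonies are indexed by a countable set $I$, and the types form a compact metric space $E$. We write $M_1(E)$, $B(E)$, and $C(E)$ for the Borel probability measures, the bounded Borel functions, and the continuous functions on $E$. The supremum norm is $\|\cdot\|$. Put $\lan\mu,f\ran=\int f\,d\mu$ and
\[
Q_\mu(f,g):=\lan\mu,fg\ran-\lan\mu,f\ran\lan\mu,g\ran .
\]
A state of the system is $X=(X_\xi)_{\xi\in I}\in M_1(E)^I$, and $X^\xi:=(X_{\xi'})_{\xi'\ne\xi}$.

Colony $\xi$ receives migrants from colony $\xi'$ at rate $a(\xi,\xi')\ge0$, where $a(\xi,\xi)=0$ and $\sum_{\xi'}a(\xi,\xi')<\infty$. The colonies that send out migrants form the set
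\[
\hat I:=\{\xi'\in I: a(\xi,\xi')>0\mbox{ for some }\xi\in I\}.
\]
Each colony $\xi$ is equipped with the following data.
\begin{itemize}
\item Mutation: the generator $(A_\xi,\cD(A_\xi))$ of a conservative Feller semigroup on $C(E)$.
\item Recombination: a rate $r_\xi\ge0$ and a Borel probability kernel $\eta_\xi(x,y;dw)$. Only its symmetrization in $(x,y)$ matters, so we take it to be symmetric. We write $\eta_\xi f(x,y)=\int f(w)\eta_\xi(x,y;dw)$.
\item Selection: a bounded Borel function $\sigma_\xi$ on $M_1(E)^I\times E$. We write $\sigma_\xi(X)$ for the fitness function $\sigma_\xi(X,\cdot)$.
\item Resampling: a number $\gamma_\xi\ge0$ and a measure $\nu_\xi$, not both zero. The measure $\nu_\xi$ lives on sequences $z_1\ge z_2\ge\cdots\ge0$ with $0<|z|:=\sum z_i\le1$, and $c_\xi:=\int\sum z_i^2\,\nu_\xi(dz)<\infty$.
\end{itemize}
In the usual notation, $\Xi=\gamma_\xi\de_0+(\sum z_i^2)\nu_\xi(dz)$. As in \cite{bbmst09}, a colony in state $\mu$ jumps at rate $\nu_\xi(dz)$ to
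\[
\mu'=(1-|z|)\mu+\sum_iz_i\de_{U_i},
\]
where the $U_i$ are independent with law $\mu$. Let $J_\xi(\mu,d\mu')$ be the resulting jump kernel, restricted to $\mu'\neq\mu$. For a function $\Phi$ of $\mu$ set $\Delta\Phi:=\Phi(\mu')-\Phi(\mu)$, and let $u_f(\mu):=\lan\mu,f\ran$. Then
\begin{equation}\label{var}
\int(\Delta u_f)^2J_\xi(\mu,d\mu')=c_\xi Q_\mu(f,f),\qquad f\in B(E).
\end{equation}

The drift of colony $\xi$ is given, for $f\in\cD(A_\xi)$, by
\begin{equation}\label{drift}
\begin{split}
\lan b_\xi(X),f\ran:={}&\lan X_\xi,A_\xi f\ran+r_\xi\big(\lan X_\xi\otimes X_\xi,\eta_\xi f\ran-\lan X_\xi,f\ran\big)\\
&+Q_{X_\xi}(\sigma_\xi(X),f)+\sum_{\xi'}a(\xi,\xi')\lan X_{\xi'}-X_\xi,f\ran .
\end{split}
\end{equation}
Let $\cA$ be the algebra of polynomials in the variables $\lan X_\xi,f\ran$, with $\xi\in I$ and $f\in\cD(A_\xi)$. It is dense in $C(M_1(E)^I)$. For fixed $X^\xi$, an element $\Psi$ of $\cA$ is a polynomial $P(u_{f_1},\ldots,u_{f_n})$ in $\mu=X_\xi$, and we set
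\begin{align*}
\cL_\xi\Psi(X):={}&\sum_i\partial_iP\,\lan b_\xi(X),f_i\ran+\frac{\gamma_\xi}2\sum_{i,j}\partial_i\partial_jP\;Q_\mu(f_i,f_j)\\
&+\int\Big(\Delta\Psi-\sum_i\partial_iP\,\Delta u_{f_i}\Big)J_\xi(\mu,d\mu').
\end{align*}
The generator of the system is $\cL:=\sum_\xi\cL_\xi$.

The model of \cite{fsvz} is the case where $A,r,\eta$ are the same in all colonies, $\sum_{\xi'}a(\xi,\xi')=\rho$ for all $\xi$, $\gamma_\xi=1$, $\nu_\xi=0$, and
\begin{equation}\label{pair}
\sigma_\xi(X,x)=s\int V(x,y)X_\xi(dy)
\end{equation}
for a bounded symmetric Borel function $V$.

\begin{definition}\label{defrev}
A probability measure $\Pi$ on $M_1(E)^I$ is reversible if $\int\Phi\,\cL\Psi\,d\Pi=\int\Psi\,\cL\Phi\,d\Pi$ for all $\Phi,\Psi\in\cA$.
\end{definition}

This is the definition used in \cite{handa02} and \cite{fsvz}, and we shall not need the martingale problem to be well-posed. If $(X(t))$ is any stationary, right continuous solution whose finite dimensional laws are invariant under time reversal, then
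\[
{\mathbb E}\big[\Phi(X(0))\big(\Psi(X(t))-\Psi(X(0))\big)\big]=\int_0^t{\mathbb E}\big[\Phi(X(v))\,\cL\Psi(X(0))\big]dv .
\]
The left side is symmetric in $\Phi$ and $\Psi$. Dividing by $t$ and letting $t\downarrow0$ shows that the law of $X(0)$ satisfies Definition \ref{defrev}.

\begin{definition}
A type $x$ is inert for colony $\xi$ if $A_\xi f(x)=0$ for all $f\in\cD(A_\xi)$, and $r_\xi\eta_\xi(x,x;\cdot)=r_\xi\de_x$.
\end{definition}

The first condition says that $x$ is absorbing for the mutation process.

\section{Balance and quasi-invariance}

This section reduces reversibility to a condition on each colony given the others. Fix $\xi$ and $X^\xi$, drop the index $\xi$, and write $\mu=X_\xi$. Let
\[
m:=\sum_{\xi'}a(\xi,\xi')X_{\xi'}
\]
be the measure of immigrants. With $\bar f(x,y):=\frac12(f(x)+f(y))$, the drift becomes
\begin{equation}\label{B}
\begin{split}
\lan b(\mu),f\ran&=\lan\mu\otimes\mu,Bf\ran+Q_\mu(\sigma(\mu),f),\\
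Bf&:=\overline{Af}+r(\eta f-\bar f)+\lan m,f\ran-m(E)\bar f .
\end{split}
\end{equation}
Let $\cH$ be the class of functions $\Phi=\phi(u_{g_1},\ldots,u_{g_n})$ with $\phi\in C^1(\IR^n)$ and $g_i\in B(E)$. Their derivative is $\de\Phi:=\sum_i(\partial_i\phi)\,g_i$. The carr\'e du champ of $\cL_\xi$ is
\[
\Gamma(\Phi,\Psi)(\mu):=\frac\gamma2Q_\mu(\de\Phi,\de\Psi)+\frac12\int\Delta\Phi\,\Delta\Psi\,J(\mu,d\mu').
\]

\begin{definition}
A finite measure $\pi$ on $M_1(E)$ is balanced if
\begin{equation}\label{B1}
\int\Phi\,\lan b,f\ran\,d\pi=-\int\Gamma(\Phi,u_f)\,d\pi,\qquad\Phi\in\cH,\ f\in\cD(A),
\end{equation}
and
\begin{equation}\label{B2}
\pi(d\mu)J(\mu,d\mu')\mbox{ is symmetric in }(\mu,\mu').
\end{equation}
\end{definition}

\noindent{\bf Remark.} By Part 1 of the Appendix, these conditions amount to countably many identities $\int W\,d\pi=0$ with $W$ bounded and Borel. Hence mixtures of balanced probability measures are balanced. Also, suppose that $\pi$ is balanced, and that so is $1_G\pi$ for every $G$ in an intersection-stable class that generates the $\sigma$-field of a random variable $Y$. Then the conditional laws of $\pi$ given $Y$ are almost surely balanced.

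\begin{lemma}\label{local}
The probability measure $\Pi$ is reversible if and only if, for every $\xi$, the conditional law of $X_\xi$ given $X^\xi$ is almost surely balanced.
\end{lemma}

\begin{proof}
Let $\Pi$ be reversible, and put $u=\lan X_\xi,f\ran$ with $f\in\cD(A)$. Since $1\in\cA$, we have $\int\cL(\Phi u)\,d\Pi=0$ for $\Phi\in\cA$. By symmetry,
\[
\int\Phi\,\lan b,f\ran\,d\Pi=-\int\Gamma(\Phi,u)\,d\Pi .
\]
Next, let $X'$ be $X$ with $X_\xi$ replaced by $\mu'$. For $\Psi\in\cA$,
\[
\cL(u^2\Psi)-2u\,\cL(u\Psi)+u^2\cL\Psi=\gamma Q_\mu(f,f)\Psi+\int(\Delta u)^2\Psi(X')J(\mu,d\mu').
\]
The integral of the left side against $\Phi\,d\Pi$ is symmetric in $\Phi$ and $\Psi$. Therefore $(\Delta u)^2\Pi(dX)J(\mu,d\mu')$ is symmetric in $(X,X')$. In both conclusions, a test function may be multiplied by any element of $\cA$ that depends only on $X^\xi$. So the countably many identities of the Remark hold for almost every conditional law.

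Conversely, let $\pi$ be balanced and $\Psi=P(u_{f_1},\ldots,u_{f_n})$. Apply (\ref{B1}) to $\Phi\,\partial_iP$ and $f_i$, and substitute in $\int\Phi\,\cL_\xi\Psi\,d\pi$. The terms containing $\gamma$ add up to $-\frac\gamma2\int Q_\mu(\de\Phi,\de\Psi)\,d\pi$. The remaining terms are
\[
\iint\Big[\Phi(\mu)\Big(\Delta\Psi-\sum_i\partial_iP\,\Delta u_{f_i}\Big)-\frac12\sum_i\Delta(\Phi\,\partial_iP)\,\Delta u_{f_i}\Big]J(\mu,d\mu')\pi(d\mu).
\]
By (\ref{B2}) we may replace the integrand by its symmetrization in $(\mu,\mu')$, which is $-\frac12\Delta\Phi\,\Delta\Psi$. Thus $\int\Phi\,\cL_\xi\Psi\,d\pi=-\int\Gamma(\Phi,\Psi)\,d\pi$. Integrate over $X^\xi$ and sum over $\xi$.
\end{proof}

For $f\in B(E)$ define $S_f\mu:=e^f\mu/\lan\mu,e^f\ran$, so that $S_fS_g=S_{f+g}$. For a Borel bijection $T$, write $(\pi\circ T)(G):=\pi(TG)$. The next lemma extends the quasi-invariance criterion of \cite{handa02} and \cite{fsvz}. Its proof does not differentiate the drift, which is why measurable selection can be allowed.

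\begin{lemma}\label{qi}
Let $f\in B(E)$, let $\beta$ be a bounded Borel function on $M_1(E)$, and let $\pi$ be a finite measure. Then
\begin{equation}\label{ibp}
\int Q_\mu(\de\Phi,f)\,d\pi=-\int\Phi\beta\,d\pi\quad\mbox{for all }\Phi\in\cH
\end{equation}
if and only if
\begin{equation}\label{dens}
\pi\circ S_{tf}=\exp\Big(\int_0^t\beta\circ S_{vf}\,dv\Big)\pi\quad\mbox{for all }t\in\IR .
\end{equation}
\end{lemma}

\begin{proof}
Put $\pi_t=\pi\circ S_{tf}$. For $\Phi\in\cH$, the function $\Phi_t:=\Phi\circ S_{-tf}$ belongs to $\cH$, and $\frac d{dt}\Phi_t(\mu)=-Q_\mu(\de\Phi_t,f)$. So (\ref{ibp}) implies
\[
\int\Phi_t\,d\pi-\int\Phi\,d\pi=\int_0^t\!\!\int\Phi_v\,\beta\,d\pi\,dv,\qquad\Phi\in\cH,
\]
and differentiation at $t=0$ gives (\ref{ibp}) back. As $\cH$ determines measures, the last display says that
\[
\pi_t=\pi+\int_0^t(\beta\circ S_{vf})\,\pi_v\,dv .
\]
The right side of (\ref{dens}) solves this linear equation. The difference of two locally bounded solutions has total variation $O((\|\beta\|\,|t|)^n/n!)$ after $n$ iterations, so the solution is unique.
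\end{proof}

Suppose that $\nu=0$, so that $\gamma>0$. By Lemma \ref{qi}, $\pi$ is balanced if and only if $\pi\circ S_f=e^{\Lambda(f,\cdot)}\pi$ for all $f\in\cD(A)$, with the cocycle
\begin{equation}\label{cocycle}
\Lambda(f,\mu):=\frac2\gamma\int_0^1\lan b(S_{vf}\mu),f\ran\,dv .
\end{equation}
Since $S_f$ and $S_g$ commute, the chain rule for densities then gives
\begin{equation}\label{rect}
\Lambda(f,S_g\mu)-\Lambda(f,\mu)=\Lambda(g,S_f\mu)-\Lambda(g,\mu)\qquad\pi\mbox{-a.s.}
\end{equation}

For a non-zero finite positive measure $\alpha$ on $E$, let $\Dir_\alpha$ be the law of the Dirichlet process with parameter $\alpha$. We recall from \cite{handa02} that
\begin{equation}\label{dir}
\Dir_\alpha\circ S_f=\exp\big(\lan\alpha,f\ran-\alpha(E)\log\lan\mu,e^f\ran\big)\Dir_\alpha,\qquad f\in B(E).
\end{equation}
The exponent equals $\int_0^1\lan\alpha-\alpha(E)S_{vf}\mu,f\ran\,dv$.

\section{Consequences for a single colony}

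We keep the notation of Section 3 and determine the balanced probability measures, beginning with those carried by one Dirac measure.

\begin{lemma}\label{inert}
We have $b(\de_x)=0$ if and only if $x$ is inert and $m=m(E)\de_x$.
\end{lemma}

\begin{proof}
Note that $\lan b(\de_x),f\ran=Bf(x,x)$, so sufficiency is clear. Let $g\in C(E)$ satisfy $g\ge0$ and $g(x)=0$, and put $g_n=n(n-A)^{-1}g$. Then $g_n\to g$ uniformly and $Ag_n(x)=ng_n(x)\ge0$. Hence
\begin{equation}\label{pos}
\liminf_nBg_n(x,x)\ge r\,\eta g(x,x)+\lan m,g\ran .
\end{equation}
If $b(\de_x)=0$, choose $g$ positive away from $x$. It follows that $r\eta(x,x;\cdot)$ and $m$ are concentrated at $x$. Then $Af(x)=Bf(x,x)=0$ for every $f\in\cD(A)$.
\end{proof}

For a Borel set $C$, the frequency $p=\mu(C)$ jumps at rate $\nu(dz)$ to $q=p+\sum z_i(\epsilon_i-p)$, where the $\epsilon_i$ are independent Bernoulli variables with mean $p$. Call this kernel $j(p,dq)$, again omitting $q=p$.

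\begin{lemma}\label{star}
Assume $\nu\ne0$. There is at most one probability measure $\pi_*$ on $(0,1)$ for which $\pi_*(dp)j(p,dq)$ is symmetric on $[0,1]^2$. If it exists, it is invariant under $p\mapsto1-p$, and it charges every interval $(0,\varepsilon)$.
\end{lemma}

\begin{proof}
Such a measure annihilates the functions
\[
W_n(p):=\int(q^n-p^n)(q-p)^2j(p,dq),\qquad n\ge1 .
\]
We show that $W_n$ is a polynomial of degree exactly $n+2$.

Given $z$, let individuals independently join family $i$ with probability $z_i$, and stay alone with probability $1-|z|$. Then ${\mathbb E}q^n={\mathbb E}p^N$, where $N$ is the number of groups formed by $n$ individuals. Thus $\int({\mathbb E}q^n-p^n)\,\nu(dz)$ equals $-\lambda_np^n$ plus terms of lower degree, where $\lambda_n:=\int{\mathbb P}(N<n)\,\nu(dz)$. Expanding $W_n$, we find a polynomial of degree at most $n+2$, in which $p^{n+2}$ has coefficient
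\[
\lambda_2-(\lambda_{n+2}-2\lambda_{n+1}+\lambda_n).
\]
We have $\lambda_{n+1}-\lambda_n=n\tau_n$, where $\tau_n$ is the rate at which two specified individuals among $n+1$ share a family and no other two do. The sequence $\tau_n$ is non-increasing, and $\tau_1=\lambda_2$. For $n\ge1$,
\[
\lambda_{n+2}-2\lambda_{n+1}+\lambda_n=(n+1)\tau_{n+1}-n\tau_n\le\tau_{n+1}\le\tau_2 .
\]
So the coefficient is at least $\tau_1-\tau_2=\int\sum z_i^3\,\nu(dz)>0$.

Consequently, the finite signed measures on $[0,1]$ that annihilate all $W_n$ form a space of dimension at most three. This space contains $\de_0$ and $\de_1$, which proves uniqueness. The kernel $j$ commutes with $p\mapsto1-p$, so uniqueness gives the invariance.

Finally, choose $\varepsilon_0>0$ with $\nu(z_1>\varepsilon_0)>0$. For $p\in(0,1)$, the event that $\epsilon_1=0$ and $\sum_{i\ge2}z_i(\epsilon_i-p)\le0$ has positive probability. Hence $j(p,[0,(1-\varepsilon_0)p])>0$. By symmetry, $\pi_*((0,t])>0$ implies $\pi_*((0,(1-\varepsilon_0)t])>0$. Now iterate.
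\end{proof}

The first assertion of the next lemma has a counterpart in \cite{llxz13} for the neutral model with irreducible mutation.

\begin{lemma}\label{support}
Let $\pi$ be a balanced probability measure. If $\nu\ne0$, then $\supp\mu$ has at most two points $\pi$-almost surely. In all cases, the conditional laws of $\pi$ given $\supp\mu$ are almost surely balanced.
\end{lemma}

\begin{proof}
Let $C$ be a Borel set. Jumps cannot leave the event $\{\mu(C)=0\}$, so by (\ref{B2}) almost no jump enters it. Thus (\ref{B2}) is inherited by the restriction of $\pi$ to any Boolean combination of such events.

Suppose that $\nu\neq0$ and that $\supp\mu$ has three or more points with positive probability. Using a countable base, we find a Borel partition $C_1,C_2,C_3$ of $E$ such that $G=\{\mu(C_i)>0,\ i=1,2,3\}$ has positive probability. Under $\pi(\cdot\,|\,G)$ each $\mu(C_i)$ has law $\pi_*$, and hence mean $1/2$. This is impossible because their sum is one.

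The events $\{\mu(C)=0\}$ with $C$ open are stable under intersection and generate the $\sigma$-field of $\supp\mu$. It therefore remains to check (\ref{B1}) for $1_{\{\mu(C)=0\}}\pi$. Take $\chi\in C^1(\IR)$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and put $\chi_\varepsilon(\mu)=\chi(\mu(C)/\varepsilon)$. For $\Phi\in\cH$,
\[
\Gamma(\Phi\chi_\varepsilon,u_f)-\chi_\varepsilon\Gamma(\Phi,u_f)=\frac\gamma2\Phi\,Q_\mu(\de\chi_\varepsilon,f)+\frac12\int\Phi(\mu')\Delta\chi_\varepsilon\,\Delta u_f\,J(\mu,d\mu').
\]
We claim that the $L^1(\pi)$ norm of each term on the right is at most a constant times
\begin{equation}\label{cut}
\int\frac{\mu(C)}\varepsilon1_{\{\mu(C)<\varepsilon\}}\,\pi(d\mu).
\end{equation}
For the first term, use $|Q_\mu(1_C,f)|\le2\|f\|\mu(C)$. The second term vanishes unless $\nu\ne0$ and $0<\mu(C)<1$. In that case $\mu$ consists of one atom in $C$ and one outside $C$, so $|\Delta u_f|\le2\|f\|\,|\Delta u_{1_C}|$. Hence $|\Delta\chi_\varepsilon\,\Delta u_f|$ is at most a constant times
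\[
\varepsilon^{-1}(\Delta u_{1_C})^2\big(1_{\{\mu(C)<\varepsilon\}}+1_{\{\mu'(C)<\varepsilon\}}\big),
\]
and the claim follows from (\ref{B2}) and (\ref{var}). The integral (\ref{cut}) tends to zero with $\varepsilon$. To finish, apply (\ref{B1}) to $\Phi\chi_\varepsilon$ and let $\varepsilon\downarrow0$.
\end{proof}

In the next two lemmas, $\nu=0$ and $\pi$ is a balanced probability measure under which $\supp\mu$ equals a fixed closed set $F$ with at least two points.

\begin{lemma}\label{bounded}
There is a constant $K_0$ such that $|Af(x)|\le K_0\|f\|$ for all $x\in F$ and $f\in\cD(A)$.
\end{lemma}

\begin{proof}
There is a constant $K$ with $|\lan b(\mu),f\ran-\lan\mu,Af\ran|\le K\|f\|$. For $f,g\in\cD(A)$, identity (\ref{rect}) gives
\begin{equation}\label{loop}
\Big|\int_0^1\lan S_{vf+g}\mu-S_{vf}\mu,Af\ran\,dv\Big|\le2K\|f\|+2\|Ag\|+2K\|g\|
\end{equation}
almost surely. The left side is continuous in $\mu$, so (\ref{loop}) holds on the topological support of $\pi$. That support is invariant under $S_h$ for $h\in\cD(A)$, and the orbit of a measure with support $F$ is dense in $M_1(F)$. Hence (\ref{loop}) holds for every $\mu\in M_1(F)$.

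Fix $g\in\cD(A)$ and $y_0,y_1\in F$ with $g(y_1)-g(y_0)\ge2$. Let $x,y\in F$ satisfy $|g(x)-g(y)|\ge1$, and take $\mu=\frac12(\de_x+\de_y)$. If $f(x)=f(y)$, then
\[
S_{vf+g}\mu-S_{vf}\mu=\tfrac12\tanh\big(\tfrac12(g(x)-g(y))\big)(\de_x-\de_y).
\]
Using large multiples of $f$ in (\ref{loop}), we get $|Af(x)-Af(y)|\le10K\|f\|$. For general $f$, apply this bound to $f-\frac{f(x)-f(y)}{g(x)-g(y)}g$. We obtain $|Af(x)-Af(y)|\le K'\|f\|$, where $K'$ depends only on $K$ and $g$.

Every $x\in F$ can be paired in this way with $y_0$ or $y_1$, and $y_0$ with $y_1$. So the oscillation of $Af$ on $F$ is at most $3K'\|f\|$. Finally, (\ref{B1}) with $\Phi=1$ gives $|\int\lan\mu,Af\ran\,d\pi|\le K\|f\|$. Take $K_0=K+3K'$.
\end{proof}

We shall show that $B$ has the form
\begin{equation}\label{U}
Bf(x,y)=\frac\gamma2\big(\lan\alpha,f\ran-\alpha(E)\bar f(x,y)\big)+k(x,y)\big(f(x)-f(y)\big),\quad f\in\cD(A),
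\end{equation}
where $k$ always denotes a bounded antisymmetric Borel function on $E^2$. The reason is that the rate at which an absent set of types is produced cannot depend on the frequencies of the other types.

\begin{lemma}\label{residue}
There is a Borel set $G$ of full $\pi$-measure, and a Borel map $\mu\mapsto\alpha_\mu$ from $G$ to the finite signed measures on $E$, with the following properties. Both $G$ and the map are invariant under every $S_g$. For $\mu\in G$, formula (\ref{U}) holds $\mu\otimes\mu$-almost everywhere, with $\alpha=\alpha_\mu$ and a function $k$ that depends on $\mu$ only through $\alpha_\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{bounded}, $Bf(x,y)=\int f(w)B(x,y;dw)$ on $F^2$ for a signed kernel. This kernel is symmetric in $(x,y)$, has total mass zero, and is uniformly bounded in total variation. Therefore (\ref{B1}) extends to all $f\in B(E)$ by bounded pointwise convergence. By Lemma \ref{qi}, identity (\ref{rect}) holds for all $f,g\in B(E)$.

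Let $\cC$ be the algebra generated by a countable base of $E$. For $C\in\cC$ and $\mu(C)<1$, put $\mu^C:=\mu(\cdot\,|\,E\setminus C)$ and
\[
\kappa_\mu(C):=\iint B(x,y;C)\,\mu^C(dx)\mu^C(dy).
\]
As $t\to\infty$, $S_{-t1_C}\mu$ tends to $\mu^C$ in total variation. Also, $|Q_\mu(\sigma(\mu),1_C)|\le2\|\sigma\|\mu(C)$ for all $\mu$. It follows that
\[
t^{-1}\Lambda(-t1_C,\mu)\longrightarrow-\frac2\gamma\kappa_\mu(C).
\]
Take $f=-t1_C$ in (\ref{rect}), with $t$ a positive integer. The right side is bounded uniformly in $t$. Hence $\kappa_{S_g\mu}(C)=\kappa_\mu(C)$ almost surely on $\{\mu(C)<1\}$.

Let $g$ run through a countable dense subset of $C(E)$. The measures $(S_g\mu)^C$ are then dense in total variation among the probability measures absolutely continuous with respect to $\mu^C$. By polarization, almost every $\mu$ satisfies
\begin{equation}\label{const}
B(x,y;C)=\kappa_\mu(C)\quad\mbox{for $\mu\otimes\mu$-a.e. }(x,y)\in(E\setminus C)^2,
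\end{equation}
for every $C\in\cC$ with $\mu(C)<1$. Let $G$ be the set of such $\mu$ with support $F$. It is Borel. Membership in $G$, and the value of $\kappa_\mu$ on $G$, depend only on the null sets of $\mu$.

Fix a partition $E=C_0\cup C_1$ in $\cC$ such that the interior of each part meets $F$. For $\mu\in G$ and Borel $D$, define
\[
\frac\gamma2\alpha_\mu(D):=\sum_{i=0,1}\iint B(x,y;D\cap C_i)\,\mu^{C_i}(dx)\mu^{C_i}(dy).
\]
By (\ref{const}), $\frac\gamma2\alpha_\mu(C)=\kappa_\mu(C\cap C_0)+\kappa_\mu(C\cap C_1)$ for $C\in\cC$. This proves that $\alpha_\mu$ is invariant. It also shows that, for $\mu\otimes\mu$-almost every $(x,y)$, the measures $B(x,y;\cdot)$ and $\frac\gamma2\alpha_\mu$ agree on all sets of $\cC$ that avoid $x$ and $y$. Since $E\setminus\{x,y\}$ is an increasing union of such sets, they agree on all of its Borel subsets. Thus
\[
N(x,y;\cdot):=B(x,y;\cdot)-\frac\gamma2\Big(\alpha_\mu-\alpha_\mu(E)\frac{\de_x+\de_y}2\Big)
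\]
is concentrated on $\{x,y\}$ and has mass zero. This is (\ref{U}) with $k(x,y)=\frac12\big(N(x,y;\{x\})-N(x,y;\{y\})\big)$ on $F^2$, and $k=0$ elsewhere.
\end{proof}

If (\ref{U}) holds $\mu\otimes\mu$-almost everywhere, then at $\mu$ and at every $S_g\mu$ the drift is given by
\begin{equation}\label{psi}
\begin{split}
\frac2\gamma\lan b(\mu),f\ran&=\lan\alpha-\alpha(E)\mu,f\ran+Q_\mu(\psi(\mu),f),\\
\psi(\mu,x)&:=\frac2\gamma\Big(\sigma(\mu,x)+2\int k(x,y)\mu(dy)\Big).
\end{split}
\end{equation}
The next lemma identifies the balanced measures for such a drift. The case of positive $\alpha$ and $\psi=0$ is in \cite{handa02}.

\begin{lemma}\label{ident}
Let $\alpha$ be a finite signed measure on $E$, and $\psi$ any bounded Borel function on $M_1(E)\times E$. Let $\pi$ be a probability measure that gives no mass to the set of Dirac measures. Suppose that (\ref{ibp}) holds for every $f\in\cD(A)$, with
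\[
\beta(\mu)=\lan\alpha-\alpha(E)\mu,f\ran+Q_\mu(\psi(\mu),f).
\]
Then $\alpha$ is positive, its support has at least two points, and $\pi=e^H\Dir_\alpha$ with $\|H\|\le2\|\psi\|$.
\end{lemma}

\begin{proof}
Put $\theta=\alpha(E)$. The hypothesis extends to all $f\in B(E)$. Let $C$ be a Borel set and $t>0$, and write $\pi\circ S_{-t1_C}=e^{\ell_t}\pi$ with $\ell_t$ given by (\ref{dens}). The function $p_v=(S_{-v1_C}\mu)(C)$ satisfies $p_v'=-p_v(1-p_v)$, and $|Q_\mu(\psi(\mu),1_C)|\le2\|\psi\|\mu(C)(1-\mu(C))$. Hence
\[
|\ell_t(\mu)+t\alpha(C)|\le|\theta\log(1-\mu(C))|+2\|\psi\|\qquad\mbox{if }\mu(C)<1.
\]

The event $\{\mu(C)=0\}$ is invariant under $S_{-t1_C}$. If it has positive probability, it follows that $\alpha(C)=0$. Next, suppose that $G=\{\varepsilon<\mu(C)<1-\varepsilon\}$ has positive probability. Then $\int_Ge^{\ell_t}d\pi=\pi(S_{-t1_C}G)\to0$ as $t\to\infty$, which forces $\alpha(C)>0$. This second case occurs for some set $C$ and for its complement, so $\theta>0$ and $\alpha$ is not concentrated at a point. Finally, if $\mu(C)=1$ with positive probability, the first case applied to the complement gives $\alpha(C)=\theta>0$. Altogether, $\alpha$ is positive, and for each $C$ we have almost surely that $\mu(C)>0$ if and only if $\alpha(C)>0$.

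Let $C_1,\ldots,C_n$ be a Borel partition with $n\ge2$ and $\alpha_i:=\alpha(C_i)>0$. Put $p_i=\mu(C_i)$, and $y_i=\log(p_i/p_n)$ for $i<n$. The map $S_{t1_{C_i}}$ translates $y_i$ by $t$. So for $\phi\in C_c^1(\IR^{n-1})$, formula (\ref{ibp}) reads
\[
\int\partial_i\phi(y)\,d\pi=-\int\phi(y)(\alpha_i-\theta p_i+w_i)\,d\pi,\qquad w_i:=p_i\Big(\psi_i-\sum_{l=1}^np_l\psi_l\Big).
\]
Here $\psi_l$ is the conditional expectation of $\lan\mu,\psi(\mu)1_{C_l}\ran/p_l$ given $y$, so $|\psi_l|\le\|\psi\|$.

Under $\Dir_\alpha$, the density of $y$ is proportional to $\prod p_l^{\alpha_l}$, whose logarithmic derivatives are $\alpha_i-\theta p_i$. Divide the $\pi$-law of $y$ by this density and use Part 2 of the Appendix. We find that the $\pi$-law of $y$ has density $e^{H_0}$ with respect to its $\Dir_\alpha$-law, where $H_0$ is Lipschitz in $y$ and
\[
dH_0=\sum_{i<n}w_i\,dy_i=\sum_{l\le n}\psi_l\,dp_l .
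\]
The simplex is convex and has $\ell^1$ diameter two, so $H_0$ oscillates by at most $2\|\psi\|$. Since $e^{H_0}$ is a probability density, $|H_0|\le2\|\psi\|$. Thus
\[
e^{-2\|\psi\|}\Dir_\alpha\le\pi\le e^{2\|\psi\|}\Dir_\alpha
\]
on events that depend on a finite partition; cells of $\alpha$-measure zero play no role. These events form a generating algebra, and the lemma follows.
\end{proof}

When $\nu\ne0$, call the resampling {\it exceptional} if $\pi_*$ exists and there is a bounded Borel function $d$ such that, for all polynomials $\phi$,
\begin{equation}\label{d}
\begin{split}
\int\phi(p)d(p)\,\pi_*(dp)=-\frac12\int\Big[&\gamma p(1-p)\phi'(p)\\
&+\int(\phi(q)-\phi(p))(q-p)j(p,dq)\Big]\pi_*(dp).
\end{split}
\end{equation}
The function $d$ is determined $\pi_*$-almost everywhere by $(\gamma,\nu)$. Since $-d(1-p)$ also solves (\ref{d}), we may fix a version with $d(1-p)=-d(p)$.

\begin{definition}\label{elem}
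A probability measure on $M_1(E)$ is elementary if it is of one of the following kinds.
\begin{itemize}
\item[(a)] The point mass at $\de_x$, where $x$ is inert and $m=m(E)\de_x$.
\item[(b)] When $\nu=0$: a measure $e^H\Dir_\alpha$, where $H$ is bounded and the support of $\alpha$ has at least two points, subject to two conditions. First, for some $k$, formula (\ref{U}) holds for $\alpha\otimes\alpha$-almost every $(x,y)$, and at $(x,x)$ for $\alpha$-almost every $x$. Second, with $\psi$ as in (\ref{psi}) and for every $f\in\cD(A)$,
\begin{equation}\label{G}
H(S_f\mu)-H(\mu)=\int_0^1Q_{S_{vf}\mu}\big(\psi(S_{vf}\mu),f\big)\,dv\qquad\Dir_\alpha\mbox{-a.s.}
\end{equation}
\item[(c)] When $\nu\neq0$ and the resampling is exceptional: the law of $p\de_x+(1-p)\de_y$, where $p$ has law $\pi_*$, and the types $x\ne y$ satisfy
\[
b(p\de_x+(1-p)\de_y)=d(p)(\de_x-\de_y)\quad\mbox{for $\pi_*$-a.e. }p.
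\]
\end{itemize}
\end{definition}

In (b), the first condition says that new types arise in a parent independent way. The second says that the remaining force is the gradient of $H$.

\begin{theorem}\label{one}
A probability measure on $M_1(E)$ is balanced if and only if it is a mixture of elementary measures.
\end{theorem}

\begin{proof}
Measures of kind (a) are balanced by Lemma \ref{inert}. Those of kind (b) have the cocycle (\ref{cocycle}), by (\ref{dir}), (\ref{psi}), and (\ref{G}). For kind (c), condition (\ref{B1}) is (\ref{d}), and (\ref{B2}) is the definition of $\pi_*$.

Conversely, let $\pi$ be balanced. By Lemma \ref{support}, we may assume that $\supp\mu=F$ is not random. If $F=\{x\}$, then (\ref{B1}) gives $b(\de_x)=0$, and $\pi$ is of kind (a). So let $F$ have at least two points.

If $\nu\ne0$, then $F=\{x,y\}$, and $p=\mu(\{x\})$ has law $\pi_*$. Write $\mu_p=p\de_x+(1-p)\de_y$. By (\ref{B1}), $\int\phi(p)\lan b(\mu_p),f\ran\,\pi_*(dp)$ is $f(x)-f(y)$ times the right side of (\ref{d}). Choosing $f(x)-f(y)=1$ shows that $d$ exists. Letting $f$ run through a countable set that is dense in the graph norm shows that $\pi$ is of kind (c).

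If $\nu=0$, take $\alpha_\mu$ from Lemma \ref{residue}. The restriction of $\pi$ to an event determined by $\alpha_\mu$ has the same cocycle as $\pi$, so it is balanced. After conditioning, we may assume that $\alpha_\mu=\alpha$ is not random. Then (\ref{psi}) holds almost surely, and Lemma \ref{ident} gives $\pi=e^H\Dir_\alpha$ with $H$ bounded. Formula (\ref{U}) now holds almost everywhere for
\[
\int\mu(dx)\mu(dy)\,\Dir_\alpha(d\mu)=\frac{\alpha(dx)\alpha(dy)+\alpha(dx)\de_x(dy)}{\alpha(E)(\alpha(E)+1)} .
\]
Comparing (\ref{cocycle}) with (\ref{dir}) gives (\ref{G}). So $\pi$ is of kind (b).
\end{proof}

For pairwise selection, (\ref{G}) reduces to the condition on recombination that was found in \cite{handa02} for irreducible mutation.

\begin{lemma}\label{pairwise}
Assume $\nu=0$ and (\ref{pair}), and fix $\alpha$ and $k$ as in Definition \ref{elem}(b). Then (\ref{G}) has a bounded solution if and only if $k(x,y)=h(x)-h(y)$ holds $\alpha\otimes\alpha$-almost everywhere for some $h\in B(E)$. In that case, up to a constant,
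\[
H(\mu)=\gamma^{-1}\big(s\lan\mu\otimes\mu,V\ran+4\lan\mu,h\ran\big)\qquad\Dir_\alpha\mbox{-a.s.}
\]
\end{lemma}

\begin{proof}
Differentiation along $v\mapsto S_{vf}\mu$ shows that this $H$ is a solution. If $H_1$ and $H_2$ are bounded solutions, then $e^{H_1-H_2}\Dir_\alpha$ has the cocycle in (\ref{dir}). By Lemma \ref{qi}, and Lemma \ref{ident} with $\psi=0$, the difference $H_1-H_2$ is almost surely constant.

Suppose that a solution exists, and subtract $\gamma^{-1}s\lan\mu\otimes\mu,V\ran$ from it. Put $K_f(\mu)=\iint k(x,y)f(x)\mu(dx)\mu(dy)$. Then (\ref{G}) shows that $\int_0^1K_f(S_{vf}\mu)\,dv$, in place of $\Lambda(f,\mu)$, satisfies (\ref{rect}) $\Dir_\alpha$-almost surely. Using small rational multiples of $f$ and $g$, we get $\frac d{dt}K_f(S_{tg}\mu)=\frac d{dt}K_g(S_{tf}\mu)$ at $t=0$. Since $k$ is antisymmetric, this means
\[
\iint k(x,y)\big(f(x)-\lan\mu,f\ran\big)\big(g(y)-\lan\mu,g\ran\big)\mu(dx)\mu(dy)=0 .
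\]
Let $f$ and $g$ run through a countable dense set. For almost every $\mu$ we obtain $k(x,y)=\lan\mu,k(x,\cdot)\ran-\lan\mu,k(y,\cdot)\ran$, $\mu\otimes\mu$-almost everywhere. Therefore $k(x,y)+k(y,w)+k(w,x)=0$ almost everywhere for $\int\mu^{\otimes3}\Dir_\alpha(d\mu)$. This measure dominates a positive multiple of $\alpha^{\otimes3}$, so we may take $h(x)=\lan\alpha,k(x,\cdot)\ran/\alpha(E)$.
\end{proof}

\section{Reversibility}

We return to the whole system. For the model of \cite{fsvz}, the next theorem is Lemma 4.1 of that paper. The first case of our proof develops its idea of scaling up one of the two functions in the cocycle identity.

\begin{theorem}\label{frozen}
Let $\Pi$ be reversible and $\xi'\in\hat I$. Then $X_{\xi'}$ is $\Pi$-almost surely a Dirac measure.
\end{theorem}

\begin{proof}
Choose $\xi$ with $a(\xi,\xi')>0$. We first define a transformation $T$ that acts on the coordinate $\xi'$ alone and satisfies
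\begin{equation}\label{T}
\Pi\circ T=e^\ell\,\Pi\quad\mbox{with $\ell$ bounded}.
\end{equation}
If $\nu_{\xi'}=0$, let $T$ act as $S_g$, where $g\in\cD(A_{\xi'})$. Then (\ref{T}) follows from Lemma \ref{local} and (\ref{cocycle}). If $\nu_{\xi'}\ne0$, let $T$ exchange the two weights of a measure with exactly two points in its support, and fix all other measures. Elementary measures of kinds (a) and (c) are invariant under this exchange. So (\ref{T}) holds with $\ell=0$, by Lemma \ref{local} and Theorem \ref{one}.

Fix $f\in\cD(A_\xi)$ and put
\[
D(X):=a(\xi,\xi')\lan(TX)_{\xi'}-X_{\xi'},f\ran .
\]
This function does not depend on $X_\xi$. By (\ref{drift}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{diff}
\big|\lan b_\xi(TX)-b_\xi(X),f\ran-D(X)\big|\le2\|\sigma_\xi\|\,Q_{X_\xi}(f,f)^{1/2}
\end{equation}
for all $X$. We claim that $D=0$ almost surely.

Suppose first that $\nu_\xi=0$. Let $S_{tf}$ act on the coordinate $\xi$, and let $\Lambda(tf,X)$ be the cocycle (\ref{cocycle}) of that colony. As $T$ and $S_{tf}$ commute,
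\[
\Lambda(tf,TX)-\Lambda(tf,X)=\ell(S_{tf}X)-\ell(X)\qquad\Pi\mbox{-a.s.}
\]
Moreover, for $t>0$,
\[
\int_0^tQ_{S_{vf}\mu}(f,f)\,dv=\lan S_{tf}\mu-\mu,f\ran\le2\|f\| .
\]
Integrating (\ref{diff}) along $v\mapsto S_{vf}X$ therefore gives
\[
t\,|D(X)|\le\gamma_\xi\|\ell\|+2\|\sigma_\xi\|\,(2t\|f\|)^{1/2}\qquad\Pi\mbox{-a.s.}
\]
The claim follows as $t\to\infty$ through the integers.

Suppose next that $\nu_\xi\ne0$. By Theorem \ref{one}, $b_\xi(X)$ coincides almost surely with a fixed function of $X_\xi$ alone. This function is zero at Dirac measures, and in the exceptional case it equals $d(p)(\de_x-\de_y)$ at $p\de_x+(1-p)\de_y$. By (\ref{T}), we get $b_\xi(TX)=b_\xi(X)$ almost surely. Now (\ref{diff}) yields
\[
|D(X)|\le2\|\sigma_\xi\|\,Q_{X_\xi}(f,f)^{1/2}\qquad\Pi\mbox{-a.s.}
\]
Condition on $X^\xi$, which fixes the left side. By Lemma \ref{star}, every measure of kind (a) or (c) charges $\{Q_\mu(f,f)<\varepsilon\}$ for each $\varepsilon>0$. This proves the claim.

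Letting $f$ run through a countable dense set, we find that $TX=X$ almost surely. If $\nu_{\xi'}=0$, then each $g$ in a countable dense subset of $\cD(A_{\xi'})$ is constant on $\supp X_{\xi'}$, so $X_{\xi'}$ is a Dirac measure. If $\nu_{\xi'}\ne0$, measures of kind (c) cannot occur in colony $\xi'$, because $\pi_*\ne\de_{1/2}$. Only kind (a) remains.
\end{proof}

\begin{theorem}\label{main}
A probability measure $\Pi$ on $M_1(E)^I$ is reversible if and only if both of the following conditions hold.
\begin{itemize}
\item[(i)] For each $\xi\in\hat I$, almost surely $X_\xi=\de_{x_\xi}$ with $x_\xi$ inert for $\xi$, and $X_{\xi'}=X_\xi$ whenever $a(\xi,\xi')>0$.
\item[(ii)] For each $\xi\notin\hat I$, the conditional law of $X_\xi$ given $X^\xi$ is almost surely a mixture of the elementary measures of Definition \ref{elem}, with $m=\sum_{\xi'\in\hat I}a(\xi,\xi')\de_{x_{\xi'}}$.
\end{itemize}
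\end{theorem}

\begin{proof}
By Lemma \ref{local} and Theorem \ref{one}, reversibility means that the conditional law of every colony is a mixture of elementary measures. For $\xi\in\hat I$, Theorem \ref{frozen} leaves only measures of kind (a). Condition (i) states exactly that the conditional law is a mixture of those.
\end{proof}

If migration is irreducible, or non-zero and translation invariant on a group, then $\hat I=I$ as soon as $I$ has two elements. In that case condition (ii) is empty.

\begin{theorem}\label{exist}
Assume that $a$ is not identically zero, and that $A$, $r$, and $\eta$ are the same in all colonies. Then a reversible measure exists if and only if there is an inert type.

If moreover $\hat I=I$, the reversible measures are precisely the probability measures carried by the states $(\de_{x_\xi})_{\xi\in I}$ in which every $x_\xi$ is inert and $x_\xi=x_{\xi'}$ whenever $a(\xi,\xi')>0$.
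\end{theorem}

\begin{proof}
The set $\hat I$ is not empty, so Theorem \ref{main} gives necessity, as well as the last assertion. If $x$ is inert, then $\cL\Psi$ vanishes at the state $X_\xi\equiv\de_x$ for every $\Psi\in\cA$. The point mass at that state is reversible.
\end{proof}

An irreducible mutation process on two or more types has no absorbing type. So Theorem \ref{exist} contains Theorems 5.2 and 5.3 of \cite{fsvz}. For the model of that paper with $\rho=0$, all reversible measures are given by Theorem \ref{main} and Lemma \ref{pairwise}. For $\rho>0$ the description simplifies further.

\begin{theorem}\label{explicit}
Consider the model of \cite{fsvz} with $\rho>0$. A probability measure $\Pi$ is reversible if and only if it satisfies condition (i) of Theorem \ref{main} and the two conditions below.
\begin{itemize}
\item[(ii$'$)] Almost surely, for each $\xi\notin\hat I$ there is a bounded function $h_\xi$ on $F_\xi:=\{x_{\xi'}:a(\xi,\xi')>0\}$ such that, for $x,y\in F_\xi$,
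\[
r\Big(\eta(x,y;\cdot)-\frac{\de_x+\de_y}2\Big)=\big(h_\xi(x)-h_\xi(y)\big)(\de_x-\de_y).
\]
\item[(ii$''$)] Given $(x_{\xi'})_{\xi'\in\hat I}$, the colonies $\xi\notin\hat I$ are independent, and the law of $X_\xi$ is proportional to
\[
\exp\big(s\lan\mu\otimes\mu,V\ran+4\lan\mu,h_\xi\ran\big)\Dir_{\alpha_\xi}(d\mu),\qquad\alpha_\xi:=2\sum_{\xi'\in\hat I}a(\xi,\xi')\de_{x_{\xi'}} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i) and fix $\xi\notin\hat I$. The measure $m=\alpha_\xi/2$ is non-zero and purely atomic, and its atoms are the inert types in $F_\xi$. We determine the elementary measures.

Consider one of kind (b), with parameter $\alpha$. Compare (\ref{U}) at $(x,x)$ with (\ref{pos}). This shows that $\alpha\ge2m$ on $E\setminus\{x\}$ for $\alpha$-almost every $x$. There are at least two such $x$, so $\alpha\ge2m$. In particular each $x\in F_\xi$ is an atom of $\alpha$. As $x$ is inert, (\ref{U}) at $(x,x)$ now says that $\alpha=2m$ on $E\setminus\{x\}$.

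If $F_\xi=\{x\}$, this contradicts the assumption on the support of $\alpha$. The only elementary measure is then the point mass at $\de_x$, which is $\Dir_{\alpha_\xi}$. If $F_\xi$ has two or more points, kind (a) is impossible and $\alpha=\alpha_\xi$. By (\ref{U}) and Lemma \ref{pairwise}, an elementary measure exists exactly when $h_\xi$ exists, and it is the one displayed in (ii$''$).

So condition (ii) says that (ii$'$) holds and that the displayed measure is the conditional law of $X_\xi$ given $X^\xi$. This measure depends only on the colonies in $\hat I$. By successive conditioning, the latter requirement is equivalent to (ii$''$).
\end{proof}

\section{Examples}

{\bf Example 1.} (Two-type stepping-stone model, \cite{shiga80}, \cite{su86}.) Let $I=\IZ^d$ with irreducible migration. The frequency $x_i$ has diffusion coefficient $x_i(1-x_i)$ and drift
\[
\sum_ja(i,j)(x_j-x_i)+v-(u+v)x_i+sx_i(1-x_i).
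\]
By Theorem \ref{exist}, a reversible measure exists if and only if $uv=0$. The reversible measures are the mixtures of the point mass at $x\equiv0$, available when $v=0$, and the point mass at $x\equiv1$, available when $u=0$. The dimension plays no role, and one-way mutation is allowed. This corrects the criterion stated in Example 1 of the arXiv version of \cite{fsvz}.

\medskip
\noindent{\bf Example 2.} (Stepping-stone model with $\Xi$-resampling.) Suppose that $Af=\frac\theta2(\lan\mu_0,f\ran-f)$, where $\theta>0$ and $\mu_0$ is not a Dirac measure. No type is inert, and Theorem \ref{exist} gives the irreversibility proved for two neutral colonies in \cite{lz20}. By Theorem \ref{main}, the conclusion holds for any number of colonies, with one-way migration, different resampling mechanisms, selection, and recombination. It suffices that a single colony in $\hat I$ has no inert type.

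\medskip
\noindent{\bf Example 3.} (A polymorphic reversible measure.) Take two types and $I=\{0,1,2,3,4\}$, with $\gamma=1$, $\nu=0$, and no mutation, selection, or recombination. Let
\[
a(1,2)=a(2,1)=a(3,4)=a(4,3)=\rho,\qquad a(0,1)=a(0,3)=\rho/2,
\]
and let all other rates vanish. Fix colonies $1,2$ at one type and colonies $3,4$ at the other. Give the frequency in colony $0$ the Beta$(\rho,\rho)$ law. By Theorem \ref{explicit}, the resulting measure is reversible. So colonies outside $\hat I$ need not be monomorphic, even if the migration graph is connected.

\medskip
\noindent{\bf Example 4.} (Unbounded fitness.) Take two colonies and two types, with diffusion coefficients $x_i(1-x_i)$. For $u,\rho>0$, let the drifts be
\begin{align*}
b_1&=u(1-2x_1)+\rho(x_2-x_1),\\
b_2&=u(1-2x_2)+\rho\,x_2(1-x_2)\log\frac{x_1}{1-x_1}.
\end{align*}
The integrable function
\[
w(x_1,x_2)=x_1^{2u+2\rho x_2-1}(1-x_1)^{2u+2\rho(1-x_2)-1}\big(x_2(1-x_2)\big)^{2u-1}
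\]
satisfies $\frac12\partial_i\big(x_i(1-x_i)w\big)=b_iw$ for $i=1,2$, and $x_i(1-x_i)w$ vanishes at $x_i=0$ and $x_i=1$. After normalization it is therefore a reversible density. Colony $2$ sends out migrants and is polymorphic. Thus Theorem \ref{frozen} fails once the fitness is allowed to grow logarithmically.

\section{Appendix}

\noindent Part 1. Test functions.

\smallskip
The graph of $A$ is a subspace of the separable space $C(E)^2$. So $\cD(A)$ has a countable subset $\cD_0$ that is dense in the graph norm. Suppose that (\ref{B1}) holds for $f\in\cD_0$ and for all monomials $\Phi=u_{g_1}\cdots u_{g_n}$ with $n\geq 0$ and $g_i\in\cD_0$. We show that it holds in general.

Both sides of (\ref{B1}) are continuous in $f$ for the graph norm, which gives all $f\in\cD(A)$. If $M$ is a monomial, then
\[
\Delta(u_gM)=M(\mu')\Delta u_g+u_g(\mu)\Delta M .
\]
By (\ref{var}) and the Cauchy-Schwarz inequality, $|\Gamma(u_gM,u_f)|\le K\lan\mu,g^2\ran^{1/2}$, with $K$ independent of $g$ and $\mu$. So both sides of (\ref{B1}) are continuous in each $g_i$ for the $L^2$ norm of the measure $\int\mu\,\pi(d\mu)$. Replacing the $g_i$ one at a time, we obtain all polynomials in $u_g$ with $g\in B(E)$. For $\Phi=\phi(u_{g_1},\ldots,u_{g_n})$, both sides are continuous in $\phi$ for the $C^1$ norm on a large cube, again by (\ref{var}). Polynomial approximation then gives all of $\cH$.

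As $\cD_0$ separates measures, (\ref{B2}) holds if and only if each of the finite measures $(\Delta u_f)^2\pi(d\mu)J(\mu,d\mu')$, $f\in\cD_0$, is symmetric. This can be tested on pairs of the countably many monomials above.

\medskip
\noindent Part 2. Bounded logarithmic derivatives.

\smallskip
Let $\lambda$ be a non-zero positive Radon measure on $\IR^n$ whose distributional gradient is $w\lambda$, with $|w|\le K$. Then $\lambda=e^{H_0}dy$, where $H_0$ is Lipschitz and $\nabla H_0=w$ almost everywhere.

Indeed, the convolutions $\lambda_\varepsilon$ of $\lambda$ with non-negative, smooth, compactly supported mollifiers satisfy $|\nabla\lambda_\varepsilon|\le K\lambda_\varepsilon$. They are therefore positive, and $\log\lambda_\varepsilon$ is $K$-Lipschitz. Since $\lambda_\varepsilon\to\lambda$ vaguely, $\log\lambda_\varepsilon(0)$ stays bounded. A subsequence of $\log\lambda_\varepsilon$ converges locally uniformly, and its limit is the required $H_0$.

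\end{document}
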